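\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{main}{Main Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{question}[lemma]{Question}
\theoremstyle{definition}
\newtheorem{df}[lemma]{Definition}
\newtheorem{rem}[lemma]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}
\title{Short proofs of degree bounds for group-based models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A group-based phylogenetic model assigns a projective toric variety to every tree. Micha\l ek proved that for the 3-Kimura model these varieties are cut out, as schemes, by equations of degree at most four. He also proved that every $G$-model admits a degree bound independent of the tree. We give short, elementary proofs of both theorems. For the 3-Kimura model we read a relation as two cycle decompositions of an edge-colored graph on three vertices, and obtain the bound from a single count. No computer calculation is used.
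\end{abstract}
\maketitle

\section{Introduction}
A Markov process on a tree $T$ produces a probability distribution on the states of the leaves. As the transition matrices vary within a model, these distributions sweep out an algebraic variety, whose equations are known as phylogenetic invariants. If the matrices are those invariant under the regular action of a finite abelian group $G$, the model is called group-based, and a Fourier transform shows that the projective variety $X_\PP(T,G)$ is toric \cite{SS}. The group $\Z_2\times\Z_2$ gives the 3-Kimura model of DNA evolution. The $G$-models of \cite{Mic11} form a larger toric class, which includes the 2-Kimura and Jukes--Cantor models. Definitions are recalled in Section~\ref{s:constr}.

Sturmfels and Sullivant conjectured that the ideal of a group-based model is generated in degree at most $|G|$ \cite[Conjectures 29, 30]{SS}. We reprove the two main theorems of Micha\l ek's paper \cite{Mic13}, which concern the scheme-theoretic form of this problem.

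\begin{main}\label{t:kimura}
Let $T$ be a tree. The phylogenetic invariants of degree at most $4$ define $X_\PP(T,\Z_2\times\Z_2)$ as a projective scheme.
\end{main}

In particular, these invariants suffice to decide whether a point lies on the variety.

\begin{main}\label{t:general}
Fix a $G$-model. There is an integer $d$ such that, on every tree, the phylogenetic invariants of degree at most $d$ define the projective scheme of the model.
\end{main}

The closest earlier work is the following.
\begin{enumerate}
\item In \cite{Mic13}, Main Theorem~\ref{t:kimura} is obtained by a long case analysis, which also uses the generators for the three-leaf tree computed in \cite{SS}. Main Theorem~\ref{t:general} is derived from a lemma on colorings, proved by a double induction. Donten-Bury \cite{DB} proved the analogue of Main Theorem~\ref{t:kimura} for $\Z_3$.
\item Draisma and Eggermont \cite{DE} gave set-theoretic bounds for abelian equivariant models. Micha\l ek and Ventura \cite{MV17} gave ideal-theoretic bounds for abelian group-based models, by an iterated subdivision of tables.
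\item Micha\l ek and Ventura \cite{MV19} proved that the ideal of the 3-Kimura model is generated in degree four. This is stronger than Main Theorem~\ref{t:kimura}, and we do not reprove it. Their proof combines nested inductions and a case analysis with computer calculations for up to six leaves.
\end{enumerate}

We keep the preliminary reductions of \cite{Mic13} and replace the hard part of each proof. For Main Theorem~\ref{t:kimura}, the case analysis gives way to a lemma on closed trails and the inequality $3a+6<5a$ for $a\geq4$. Small trees need no separate treatment. For Main Theorem~\ref{t:general}, the double induction gives way to an exchange along a directed cycle. Beyond the toric description of the models, the only result we quote is that a toric ideal is spanned by binomials.

Sections \ref{s:not}--\ref{s:methods} set up the language and reduce both theorems to claw trees. Section~\ref{s:idea} describes the strategy and its sources. Main Theorem~\ref{t:general} is proved in Sections \ref{s:comb} and~\ref{s:bound}. Main Theorem~\ref{t:kimura} is proved in Section~\ref{s:kimura}, which can be read directly after Section~\ref{s:methods}. We close with two questions.

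\section{Notation}\label{s:not}
We put $[n]=\{1,\dots,n\}$. Multisets are finite, $A\uplus B$ is their union with multiplicities added, and $N\cdot r$ consists of $N$ copies of $r$. For a homogeneous ideal $I$, the ideal generated by its elements of degree at most $d$ is $I_d$. We always take $d\geq2$. A \emph{node} of a tree is a vertex that is not a leaf. The \emph{claw tree} $K_{1,n}$, $n\geq2$, has one node and $n$ edges.

\section{Constructions}\label{s:constr}
\begin{df}[Words, compatibility]
Fix a finite nonempty set of \emph{positions} and a finite alphabet at each position. A \emph{word} $w$ is a choice of a letter $w_k$ at every position $k$. For a set of words $W$, let $I(W)\subset\C[x_w:w\in W]$ be the kernel of the monomial map $x_w\mapsto\prod_k y_{k,w_k}$. Two multisets of words of $W$ are \emph{compatible} if they have the same multiset of letters at every position.
\end{df}

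Write $x^A=\prod_{w\in A}x_w$. The ideal $I(W)$ is homogeneous, and it is spanned as a vector space by the binomials $x^A-x^B$ with $A,B$ compatible \cite[Lemma 4.1]{Stu}.

Let $G$ be a finite group with a fixed normal abelian subgroup $H$, written additively. For $h\in H$ let $\bar h\subset H$ be its conjugacy class under $G$. Let $T$ be an oriented tree with edge set $E\neq\emptyset$.

\begin{df}[Flows, the scheme $X_\PP(T,G)$]
A \emph{flow} is a function $f:E\to H$ whose sums over the incoming and the outgoing edges agree at every node. Let $W(T,G)$ be the set of words $(\overline{f(e)})_{e\in E}$, where $f$ is a flow. The scheme $X_\PP(T,G)$ of the \emph{$G$-model} is the projective scheme defined by $I(W(T,G))$.
\end{df}

This is the construction of \cite[Section 3]{Mic13}, where the indicator vectors of our words are the vertices of the polytope of the model. Group-based models are the case $G=H$, in which the words are the flows themselves.

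Reversing an edge only renames the letters at that position, by $\bar h\mapsto\overline{-h}$. We may therefore regard flows on $K_{1,n}$ as $n$-tuples in $H$ with sum zero.

\section{General methods}\label{s:methods}
\begin{df}[Moves, $d$-good sets]
A \emph{$d$-move} replaces at most $d$ members of a multiset of words of $W$ by a compatible multiset of words of $W$. Given $d$ and a \emph{base word} $r\in W$, write $A\sim B$ if, for some $N$, a sequence of $d$-moves joins $A\uplus N\cdot r$ to $B\uplus N\cdot r$. This is an equivalence relation. We call $W$ \emph{$d$-good} if, for every base word, $A\sim B$ whenever $A$ and $B$ are compatible.
\end{df}

\begin{lemma}\label{l:local}
Let $I=I(W)$. If $W$ is $d$-good, then $I_d$ and $I$ define the same projective scheme. If $I_d=I$, then $W$ is $d$-good.
\end{lemma}
\begin{proof}
The ideal $I_d$ is spanned by the differences $x^C-x^{C'}$, where $C$ and $C'$ are one $d$-move apart. So $A\sim B$ gives $x_r^N(x^A-x^B)\in I_d$ for some $N$. If $W$ is $d$-good, then $I_d$ and $I$ agree on every chart $x_r\neq0$, and these charts cover the projective space.

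For the second claim, let $A,B$ be compatible. Consider the linear functional that adds the coefficients of all $x^C$ with $C$ reachable from $A$ by $d$-moves. It vanishes on $I_d=I$, hence on $x^A-x^B$. Thus $B$ is reachable from $A$.
\end{proof}

The next lemma is the toric fiber product argument of \cite{SS,Sul}, carried out with a base word. Let $W'$ and $W''$ be sets of words that have exactly one position $e$ in common. Their \emph{gluing} $W$ consists of the words $w$, on the union of the positions, whose two restrictions $w',w''$ lie in $W',W''$. We use the same primes for restrictions of multisets.

\begin{lemma}\label{l:glue}
Let $r\in W$, and let $A,B$ be multisets of words of $W$. If $A'\sim B'$ with base word $r'$, and $A''\sim B''$ with base word $r''$, then $A\sim B$ with base word $r$.
\end{lemma}
\begin{proof}
After adding copies of $r$, both pairs of restrictions are joined by $d$-moves. A move on $A'$ preserves the multiset of letters at $e$, so the $W''$-halves of the removed words can be attached to the new words. This lifts it to a $d$-move on $A$ that leaves $A''$ unchanged. Lifting the moves on one side and then on the other, we reach $A'=B'$ and $A''=B''$. Now, for each letter at $e$, the multisets $A$ and $B$ give two matchings between the same two lists of halves. These matchings differ by transpositions, and each transposition is a $2$-move.
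\end{proof}

\begin{cor}\label{c:claw}
If $W(K_{1,n},G)$ is $d$-good for all $n$, then $W(T,G)$ is $d$-good for every tree $T$.
\end{cor}
\begin{proof}
On a tree with one edge, compatible multisets are equal. Any other tree that is not a claw has an edge $e$ joining two nodes. It is the union of two smaller trees $T',T''$ whose only common edge is $e$. Words on $T'$ and $T''$ that agree at $e$ come from flows with conjugate values on $e$. After conjugating one of these flows, they combine to a flow on $T$. Hence $W(T,G)$ is the gluing of $W(T',G)$ and $W(T'',G)$, and we conclude by induction and Lemma~\ref{l:glue}.
\end{proof}

\section{Idea}\label{s:idea}
Both proofs start as in \cite{Mic13}: copies of the base word are used to break every word into pieces of bounded support.

For $G$-models we then look for two positions that never occur in the same support, and merge them. This plan is also from \cite{Mic13}, and it recurs in \cite{MV17,MV19}. The simplification comes from sorting the pieces by their multisets of values. Any two positions will then do, provided that each occurs in at most half of the pieces of every kind. Sorting by kind is related to the matching monoid of \cite{DEKL}.

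For the 3-Kimura model the pieces are cycles in a graph on three vertices. To join two decompositions of one graph, we find a third that shares a cycle with each. This is a standard way to study presentations of monoids; see \cite[Section 2]{GS}. It works here because decomposability is governed by linear functions that take only the values $0$ and $1$ on cycles, so each function excludes at most one pair of cycles.

These functions correspond to the facet inequalities of Mauhar, Rusinko and Vernon \cite{MRV} at one vertex of the polytope. The resulting criterion, Lemma~\ref{l:cone}, also follows from Vodi\v cka's normality theorem \cite{Vod}, or from the circuit cover theorem of Alspach, Goddyn and Zhang \cite{AGZ} applied to $K_{3,n}$. We use none of these results. Our direct proof begins with the pairing of edges familiar from Kotzig's work on Euler trails \cite{Kot}.

\section{Combinatorial lemma}\label{s:comb}
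\begin{df}[Pattern, support, type]
A \emph{pattern} is a function $f:[n]\to H\sqcup\{*\}$. Its \emph{support} is $f^{-1}(H)$, and its \emph{type} is the multiset of its $n$ values. To \emph{exchange} two patterns, or two words, on $J\subset[n]$ is to swap their entries at every position of $J$.
\end{df}

\begin{lemma}\label{l:separate}
Consider $t$ patterns of the same type, and positions $i\neq j$, each lying in at most $t/2$ of the supports. By exchanges that preserve the type, we can arrange that no support contains both $i$ and $j$.
\end{lemma}
\begin{proof}
Suppose the support of $f$ contains both. Then at most $t-1$ supports meet $\{i,j\}$, so one of the patterns $g$ has $g(i)=g(j)=*$. Form a directed graph on $H\sqcup\{*\}$ with an arc from $f(k)$ to $g(k)$ for each $k\in[n]$. Since $f$ and $g$ have the same type, every vertex has equal indegree and outdegree. So the arc $j$ lies on a simple directed cycle. Let $J\subset[n]$ be its set of arcs. Both arcs $i$ and $j$ end at $*$, hence $i\notin J$.

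On $J$, each of $f$ and $g$ takes every vertex of the cycle exactly once. Exchanging them on $J$ therefore preserves the type. Afterwards the first pattern has $*$ at $j$, and the second still has $*$ at $i$. So fewer supports contain both positions. The number of supports containing any single position is unchanged, and we can repeat.
\end{proof}

\section{Bounding the degree for $G$-models}\label{s:bound}
\begin{df}[The set $U_n$]
Let $U_n$ be the set of words $(S_1,\dots,S_n)$ whose letters are nonempty subsets of $H$ with $0\in S_1+\dots+S_n$.
\end{df}

\begin{proof}[Proof of Main Theorem \ref{t:general}]
The set $W(K_{1,n},G)$ consists of those words of $U_n$ whose letters are conjugacy classes. Moves never introduce new letters, so it is $d$-good whenever $U_n$ is. By Lemma~\ref{l:local} and Corollary~\ref{c:claw}, it suffices to find $d$ such that every $U_n$ is $d$-good.

Put $q=|H|$ and $n_0=q\,4^{q+1}$. Choose $d\geq2$ such that the finitely many ideals $I(U_n)$ with $n\leq n_0$ are generated in degree at most $d$. These $U_n$ are $d$-good by Lemma~\ref{l:local}. We proceed by induction for $n>n_0$.

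Fix a base word $r\in U_n$ and compatible multisets $A,B$. Choose $h_k\in r_k$ with sum zero, and translate all letters at position $k$ by $-h_k$. This preserves $U_n$, so we may assume $0\in r_k$ for all $k$.

\emph{Step 1: small supports.}
Call a pattern $f$ a \emph{witness} for a word $w$ if $f(k)\in w_k$ on the support, $w_k=r_k$ off the support, and the values of $f$ on the support sum to zero. A word lies in $U_n$ exactly when it has a witness. Choose one for each member of $A$ and $B$.

Suppose the witness of $w$ has support $F$ with $|F|>q$. List $q$ of its values on $F$. Two of the $q+1$ partial sums coincide, so the values on some nonempty $J\subsetneq F$ sum to zero. Exchanging $w$ and $r$ on $J$ is a $2$-move, and the new words have witnesses supported on $J$ and $F\setminus J$. After adding enough copies of $r$ to $A$ and $B$, we may therefore assume that all supports have size at most $q$. Unused copies of $r$ get the witness with empty support.

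\emph{Step 2: separating two positions.}
Split $A$, and separately $B$, into families according to the type of the witness. There are at most $2\binom{2q}{q}\leq2\cdot4^q$ families. In each family, fewer than $2q$ positions lie in more than half of the supports. This excludes fewer than $n_0$ positions in total, so at least two remain, say $n-1$ and $n$.

Apply Lemma~\ref{l:separate} to every family with these two positions, exchanging the words along with their witnesses. Types are preserved, so the sums remain zero and each exchange is a $2$-move in $U_n$. Now every word of $A$ and $B$ agrees with $r$ at position $n-1$ or at position $n$. In this situation the multiset of pairs $(w_{n-1},w_n)$ is determined by the multisets of letters at the two positions. It is therefore the same for $A$ and $B$.

\emph{Step 3: merging them.}
Give each word a new position $e$, with the letter $w_{n-1}+w_n$. This identifies $U_n$ with the gluing of $W'=U_{n-1}$, on positions $1,\dots,n-2,e$, and the set $W''$ of all words $(S,S',S+S')$, on positions $n-1,n,e$. Step 2 gives $A''=B''$. In particular $A'$ and $B'$ are compatible, so $A'\sim B'$ by induction. Apply Lemma~\ref{l:glue} and forget the position $e$ to obtain $A\sim B$.
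\end{proof}

\begin{rem}
As in \cite{Mic13}, the constant is effective: it can be read off from generators of finitely many explicit toric ideals. It depends only on $H$.
\end{rem}

\section{Proof of Main Theorem \ref{t:kimura}}\label{s:kimura}
Let $V$ be a set with three elements. Identify $\Z_2\times\Z_2$ with the even subsets of $V$ under symmetric difference. The nonzero elements are then the three sides of a triangle.

In this section a \emph{graph} is a loopless multigraph on $V$ whose edges have colors in $[n]$. We record it by the multiplicity of each pair (side, color), and we add and subtract graphs as integer vectors. A flow $f$ on $K_{1,n}$ becomes the graph with one edge $f(k)$ of color $k$ for each $k$ with $f(k)\neq0$. Thus \emph{flows are exactly the graphs with even degrees and no repeated color}. Two multisets of flows of the same size are compatible if and only if their graphs have the same sum.

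\begin{df}[Rainbow cycle, the functions $t_v$ and $s_{v,k}$]
A \emph{rainbow cycle} is a pair of parallel edges, or a triangle, with no repeated color. For a graph $\Gamma$ with even degrees, a vertex $v$ and a color $k$, put
\[
t_v(\Gamma)=\tfrac12\deg_\Gamma(v),\qquad
s_{v,k}(\Gamma)=t_v(\Gamma)-\#\{\text{edges of color $k$ at $v$}\}.
\]
\end{df}

Rainbow cycles are the pairs and triples of \cite{Mic13}. The function $s_{v,k}$ is additive. On a rainbow cycle it equals $1$ if the cycle passes through $v$ without using color $k$ there, and $0$ otherwise.

\subsection{Existence of decompositions}
\begin{lemma}\label{l:cone}
A graph $\Gamma$ with even degrees is a sum of rainbow cycles if and only if $s_{v,k}(\Gamma)\geq0$ for all $v$ and $k$.
\end{lemma}
\begin{proof}
Necessity follows from additivity. For the converse, list the $2t_v$ edges at each vertex $v$ with equal colors next to each other, and pair the $p$-th edge with the $(p+t_v)$-th. No color occurs more than $t_v$ times, so paired edges have different colors. Following the pairings, we partition the edges into closed trails that are \emph{proper}, meaning that cyclically consecutive edges have different colors.

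Take a partition into as many proper closed trails as possible. A proper closed trail of length at most three is a rainbow cycle. So it suffices to split any proper closed trail $R$ of length at least four into two.

Suppose first that $R$ visits distinct vertices $u,v$ in the cyclic order $u,\dots,v,\dots,u,\dots,v$. Cut it at these visits into four trails between $u$ and $v$. There are three ways to divide these trails into two pairs, and each yields two closed trails. The four end edges at $u$ form two consecutive pairs in $R$, so no color occurs three times among them. Hence at most one division joins equal colors at $u$, because pairs from different divisions overlap. The same holds at $v$. A remaining division yields two proper closed trails.

Suppose there are no such $u,v$. Some vertex $u$ is visited at least twice; cut $R$ at all its visits to $u$. Each piece contains a vertex other than $u$, and by assumption no such vertex lies on two pieces. As $|V|=3$, there are exactly two pieces, and each runs from $u$ to another vertex and straight back. Both are proper, since each consists of two consecutive edges of $R$.
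\end{proof}

\subsection{Joining two decompositions}
\begin{prop}\label{p:join}
Any two decompositions
\[
\Gamma=A_1+\dots+A_a=B_1+\dots+B_b
\]
into rainbow cycles are joined by a sequence of steps, each replacing at most four rainbow cycles by at most four rainbow cycles with the same sum.
\end{prop}
\begin{proof}
Write $t_v=t_v(\Gamma)$. We use induction on the number of edges $m=\sum_{v\in V}t_v$. Let $a\leq b$. If $b\leq4$, one step suffices. So assume $b\geq5$. Then $3a\geq m\geq2b\geq10$, hence $a\geq4$.

It is enough to find $i,j$ such that $\Gamma-A_i-B_j$ is a sum of rainbow cycles. Indeed, $\Gamma$ then has a third decomposition containing both $A_i$ and $B_j$. Induction applied to $\Gamma-A_i$ joins it to the first decomposition, and induction applied to $\Gamma-B_j$ joins it to the second.

Suppose the pair $(i,j)$ fails. By Lemma~\ref{l:cone} we have $\lambda(\Gamma-A_i-B_j)<0$, where $\lambda$ is either the multiplicity of some colored edge or some $s_{v,k}$. We say that $\lambda$ \emph{excludes} the pair. The function $\lambda$ is additive and takes values $0$ and $1$ on rainbow cycles. Since $\lambda(\Gamma)\geq\lambda(A_i)$ and $\lambda(\Gamma)\geq\lambda(B_j)$, it follows that
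\[
\lambda(\Gamma)=\lambda(A_i)=\lambda(B_j)=1.
\]
These equalities determine $i$ and $j$. So \emph{each $\lambda$ excludes at most one pair}.

The multiplicities therefore exclude at most $m$ pairs. For a fixed vertex $v$, let $c_v$ be the number of pairs excluded by the functions $s_{v,k}$. Both cycles of such a pair pass through $v$. Exactly $t_v$ cycles of each decomposition pass through $v$, so $t_v\leq a$ and $c_v\leq t_v^2$. Moreover, a color with $s_{v,k}(\Gamma)=1$ occupies $t_v-1$ of the $2t_v$ edges at $v$, so $c_v(t_v-1)\leq2t_v$. Thus
\[
c_v\leq4\ \text{ if } t_v\leq2,\qquad
c_v\leq3\ \text{ if } t_v=3,\qquad
c_v\leq2\ \text{ if } t_v\geq4.
\]
In each case $t_v+c_v\leq\max(6,t_v+2)\leq a+2$. The number of excluded pairs is at most
\[
\sum_{v\in V}(t_v+c_v)\leq3a+6<5a\leq ab.
\]
Hence some pair is not excluded.
\end{proof}

\subsection{Conclusion}
\begin{proof}[Proof of Main Theorem \ref{t:kimura}]
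By Lemma~\ref{l:local} and Corollary~\ref{c:claw}, it suffices to show that the set of flows on $K_{1,n}$ is $4$-good. Translation by a flow permutes the flows and only renames the letters at each position. So we may take the base word to be the zero flow, whose graph is empty.

A nonzero flow $f$ has even degrees, so it contains a cycle $C$, necessarily rainbow. The graph $f-C$ is again a flow, and $\{f,0\}\to\{C,f-C\}$ is a $2$-move. Given compatible $A$ and $B$, we may thus add zero flows and assume that both consist of rainbow cycles and zero flows. Proposition~\ref{p:join} joins their two lists of cycles. Each of its steps becomes a $4$-move when the shorter side is padded with zero flows. Moves preserve the total number of flows, so at the end the numbers of zero flows agree as well. Hence $A\sim B$.
\end{proof}

\section{Open problems}
In Section~\ref{s:kimura} we had an unlimited supply of zero flows. Without it, all the inequalities of \cite{MRV} come into play, and for large $n$ they take more than two values on flows.

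\begin{question}
Can a count of excluded pairs, together with the normality theorem of \cite{Vod}, give a computer-free proof of the ideal-theoretic theorem of \cite{MV19}?
\end{question}

The threshold $n_0$ in Section~\ref{s:bound} is exponential in $|H|$. Our argument therefore does not approach the scheme-theoretic bound $|G|$ conjectured for group-based models in \cite[Section 9]{Mic13}.

\begin{question}
Can the constant in Main Theorem~\ref{t:general} be bounded by a polynomial in $|H|$?
\end{question}

\end{document}
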